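# A short proof of batch-dynamic (2+ε)-approximate coreness with logarithmic work

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Man, Dhulipala, Gowda and Wang recently showed that a one-sided $(2+\varepsilon)$-approximation of all core numbers can be maintained under batches of edge updates with $O(\varepsilon^{-5}\log n)$ expected amortized work and polylogarithmic depth. We give a short combinatorial proof. The algorithm only counts neighbours at or above a given level, and its arithmetic is exact. The amortization rests on an elementary inequality about orientations. The work improves to $O(\varepsilon^{-4}\log n)$ and the space to $O(m+n)$.

## 1. Introduction

The *core number* $k(v)$ is the largest $k$ such that $v$ lies in a subgraph of minimum degree at least $k$. A *batch* deletes a set $D$ of edges and inserts a set $I$ of non-edges, and counts as $|D|+|I|$ updates. As in [1], we use the binary-forking model [9] with $O(\log n)$-bit words and constant-time random hashing. We write $\log$ for $\log_2$.

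**Previous results.** We state approximation factors one-sidedly and take $\varepsilon$ constant in this paragraph. Sun, Chan and Sozio [2] obtained factor $4+\varepsilon$ in $O(\log^2 n)$ amortized time. Liu et al. [3] matched this for parallel batches, using the level data structure of [5, 6]. Ghaffari and Koo [4] obtained factor $4+\varepsilon$ with polylogarithmic worst-case work.

The best known result is the main theorem of De Man, Dhulipala, Gowda and Wang [1]. It is the theorem below with work $O(T\varepsilon^{-5}\log n)$ and space $O(m+n/\varepsilon+\varepsilon^{-3}\log n)$. They remark that one factor $1/\varepsilon$ can be saved by a more complicated argument. We know of no other proof.

**Theorem.** *Let $n\ge2$, and let $0<\varepsilon\le1$ be a rational with numerator and denominator at most $n^{O(1)}$. There is a parallel data structure for an initially edgeless $n$-vertex graph that, after every batch, holds estimates satisfying*
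$$\frac{k(v)}{2+\varepsilon}\le \hat k(v)\le k(v)\qquad\text{for all }v.$$
*After initialization, $T$ updates take $O(T\varepsilon^{-4}\log n)$ expected work. Deterministically, each batch takes $O(\varepsilon^{-3}\log^2n)$ rounds and $O(\varepsilon^{-3}\log^4n)$ depth, and the space is $O(m+n)$ words.*

**What is new.** The proof in [1] splits each edge into real-valued shares with exponential tails. This calls for truncation, rounded powers, error estimates, separate moving and stopping tolerances, and rotating counters. Its amortization studies how the minimizer of a convex function changes with the graph. Three observations replace all of this.

- Each vertex walks toward an interval of levels whose ends move by at most one per round. This bounds the number of rounds (Lemma 1).
- Shifting the tests by a few levels makes each move earn one unit of potential per edge it touches (Lemma 3).
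- The minimum over orientations of $\sum_v\log(\mathrm{outdeg}(v)!)$ changes by about $\log k$ per updated edge, where $k$ is the edge's core number. This saves the second logarithm (Lemma 4).

We keep several ideas from [1]: smoothing the comparison of levels, simultaneous unit steps, jumps before insertions, measuring the potential against a baseline that depends on the graph, and removing and reinserting affected edges. We assume no result of [1]. The only results we use without proof are standard parallel primitives.

The statement in [1] also names the internal invariant of its data structure, "balanced pressures". The Theorem does not need it. So that every clause of that statement is covered, the Appendix shows that our argument can maintain this invariant too.

## 2. The algorithm

Put
$$K=\lceil 27/\varepsilon\rceil,\quad W=K+7,\quad h=K\lceil\log n\rceil,\quad M=KhW,\quad L=M\lceil\log n\rceil .$$
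Thus $M=O(\varepsilon^{-3}\log n)$ and $L=O(\varepsilon^{-3}\log^2n)$.

Define *capacities* that double every $M$ levels. Let $c_0=0$, and for $i=qM+r\ge1$ with $0\le r<M$ let $c_i=2^q(1+r/M)$. The sequence is increasing, $c_L\ge n$, and for $i\ge1$,
$$c_i\ge1,\qquad c_{i+1}\le(1+1/M)\,c_i,\qquad |\log c_i-i/M|\le1. \tag{1}$$

Each vertex $v$ has an integer *level* $x_v$, initially $0$. For every integer $i$, let
$$d_v(i)=\#\{u\in N(v):x_u\ge i\},\qquad w_v(i)=\sum_{t=-K-5}^{K+2}d_v(i+t).$$
Both are nonincreasing in $i$. Define
$$\mathrm{lo}(v)=\max\{i\ge0: d_v(i-2)\ge c_i\},\qquad \mathrm{hi}(v)=\max\{i\ge0: w_v(i)\ge Kc_i\}.$$
Each condition holds for all $i$ from $0$ up to its maximum. We have $\mathrm{lo}(v)<L$ because $c_L\ge n$. We have $\mathrm{lo}(v)\le\mathrm{hi}(v)$ because $w_v(i)\ge Kd_v(i-2)$.

Let $\deg_I(v)$ be the number of edges of $I$ at $v$. A batch is processed as follows.

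> 1. Delete $D$.
> 2. Every endpoint $v$ of an edge of $I$ *jumps* to level $M\lfloor\log\deg_I(v)\rfloor$ if it is below that level.
> 3. Insert $I$.
> 4. Run $L$ rounds, stopping early if no vertex would move. In a round, simultaneously, every $v$ with $x_v<\mathrm{lo}(v)$ *rises* by one and every $v$ with $x_v>\mathrm{hi}(v)$ *falls* by one.

The estimate is $\hat k(v)=c_{x_v+2}/(2+\varepsilon)$, or $0$ if $v$ is isolated.

No jump, rise or fall leaves the range $[0,L]$. The algorithm need not compute $\mathrm{lo}$ and $\mathrm{hi}$, since
$$v\text{ rises}\iff d_v(x_v-1)\ge c_{x_v+1},\qquad v\text{ falls}\iff w_v(x_v)<Kc_{x_v}. \tag{2}$$

We will use one immediate fact. If every level changes by at most one, the new counts $d'_v$ satisfy
$$d_v(i+1)\le d'_v(i)\le d_v(i-1). \tag{3}$$

## 3. Correctness

Call $v$ *settled* if $\mathrm{lo}(v)-1\le x_v\le\mathrm{hi}(v)+1$.

**Lemma 1.** *After each batch, every vertex is settled.*

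*Proof.* This is clear if step 4 stops early. By (3), if $i\ge1$ satisfies the condition defining $\mathrm{lo}(v)$ before a round, then $i-1$ satisfies it afterwards. The same holds with "before" and "after" exchanged, and likewise for $\mathrm{hi}(v)$. So each end of the interval $[\mathrm{lo}(v),\mathrm{hi}(v)]$ moves by at most one per round.

A settled vertex ends a round inside its old interval, so it stays settled. An unsettled vertex steps toward its interval and cannot overshoot: if $x_v\le \mathrm{lo}(v)-2$, then $x_v+1$ is at most the new $\mathrm{lo}(v)$, and symmetrically from above. A vertex still unsettled after $L$ rounds has therefore made $L$ steps in one direction and would make another. This is impossible within $[0,L]$. ∎

The next proof is the usual growth argument for level structures [5, 3].

**Lemma 2.** *If all vertices are settled, then every non-isolated $v$ satisfies*
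$$k(v)<c_{x_v+2}\le(2+\varepsilon)\,k(v).$$

*Proof.* Write $k=k(v)\ge1$. Take a subgraph of minimum degree at least $k$ containing $v$, and let $u$ be a vertex of lowest level in it. Since $x_u+2>\mathrm{lo}(u)$,
$$k\le d_u(x_u)<c_{x_u+2}\le c_{x_v+2}.$$

For the upper bound, repeatedly remove a vertex of degree at most $k$ until none remains. Let $S$ be the set of removed vertices. The remaining vertices have core number greater than $k$, so $v\in S$. Let each edge touching $S$ be *owned* by the endpoint removed first. Each vertex of $S$ owns at most $k$ edges. Put $S_i=\{u\in S:x_u\ge i\}$.

An edge $uu'$ with $\delta=x_{u'}-x_u$ contributes $W+\delta$, clamped to $[0,2K+8]$, to $w_u(x_u-1)$. Hence its contributions at its two ends total at most $2W$. If it contributes at some $u\in S_i$, then both its ends have level greater than $i-W$, so its owner is in $S_{i-W}$. Since $x_u-1\le \mathrm{hi}(u)$ for all $u$, we get for $i\ge1$
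$$Kc_{i-1}|S_i|\le\sum_{u\in S_i}w_u(x_u-1)\le 2Wk\,|S_{i-W}|. \tag{4}$$

The set $S_{x_v}$ is nonempty and $(1+1/K)^h\ge n$. So some $i\in\{x_v,\,x_v-W,\dots,x_v-(h-1)W\}$ has $|S_{i-W}|\le(1+1/K)|S_i|$. Put $j=\max(i-1,1)$. Then
$$c_j\le2(1+7/K)(1+1/K)\,k,$$
by (4) if $i\ge2$, and because $c_1\le2$ otherwise. Finally $0\le x_v+2-j\le hW=M/K$, so (1) gives
$$c_{x_v+2}\le \exp(1/K)\,c_j\le2\exp(9/K)\,k\le2\exp(\varepsilon/3)\,k\le(2+\varepsilon)k.\qquad∎$$

Lemmas 1 and 2 prove the approximation guarantee. With (1), they also show that between batches
$$|x_v-M\log k(v)|\le3M\qquad\text{for every non-isolated }v. \tag{5}$$

## 4. Amortization

When $v$ changes level from $x$ to $x'$, call its neighbours at level at least $\min(x,x')-K-1$ *near*. Their levels are taken at the start of the round, or of step 2. The *cost* of the change is the number of near neighbours, or $1$ if there are none. Section 5 performs each change with work proportional to its cost. Here we bound the total cost.

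Define the *energy*
$$H=\sum_{uv\in E}\phi(x_u,x_v)-K\sum_v\sum_{i=1}^{x_v}c_i,\qquad \phi(a,b)=\sum_{t=-K-3}^{K+3}\min(a+t,\,b).$$
The function $\phi$ is symmetric, since $\min(a+t,b)=t+\min(b-t,a)$. So moving one vertex $v$ from level $i-1$ to level $i$ changes $H$ by exactly
$$\sum_{t=-K-3}^{K+3}d_v(i+t)\;-\;Kc_i. \tag{6}$$

**Lemma 3.** *A round increases $H$ by at least its total cost. Step 2 increases $H$ by at least its total cost minus $6KM|I|$.*

*Proof.* Perform the changes one at a time. Below, $d_v$ and $w_v$ refer to the start of the round or step. Within a round, (3) compares them with the counts at the moment $v$ moves. A move between levels $i-1$ and $i$, in either direction, has $d_v(i-K-2)$ near neighbours.

*A rise to $i$* has $d_v(i-2)\ge c_i$. By (6) and (3) it gains at least
$$\sum_{t=-K-2}^{-2}d_v(i+t)-Kc_i\;\ge\; d_v(i-K-2)\;\ge\; c_i\;\ge\;1,$$
since each of the last $K$ terms of the sum is at least $c_i$.

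*A fall from $i$* has $w_v(i)<Kc_i$. By (6) and (3) it gains at least
$$Kc_i-\sum_{t=-K-4}^{K+2}d_v(i+t)\;=\;Kc_i-w_v(i)+d_v(i-K-5)\;\ge\; d_v(i-K-2).$$
The gain is also at least $1$, because $d_v(i-K-5)=0$ forces $w_v(i)=0$.

*A jump from $x$ to $qM$* is a sequence of unit steps, and the other levels have only gone up. The first step adds at least $d_v(x-K-1)$ to the edge terms, and later steps do not reduce them. The capacity terms lose at most $KM(2+4+\dots+2^q)\le2KM\deg_I(v)$. So the jump gains at least its cost minus $3KM\deg_I(v)$. Now sum over $v$. ∎

Inserting an edge adds its $\phi$-term to $H$, and deleting it takes the term away. An edge may be inserted at a low level and deleted $\Theta(L)$ levels higher, which suggests a bound of $O(KL)$ per update. We will show that the average climb is only $O(M)$. Define
$$\Psi(G)=\min\sum_v\log\big(o(v)!\big),$$
where the minimum is over orientations of $G$ and $o(v)$ is the out-degree of $v$.

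**Lemma 4.** *For every graph $G$ and every $F\subseteq E(G)$,*
$$\Psi(G)-\Psi(G-F)\ \ge\ \sum_{e\in F}\Big(\min_{v\in e}\log k_G(v)-4\Big), \tag{7}$$
$$\Psi(G)-\Psi(G-F)\ \le\ \sum_{e\in F}\Big(\min_{v\in e}\log\max\{k_{G-F}(v),\deg_F(v)\}+2\Big). \tag{8}$$

*Proof.* We first show that a minimizing orientation of any graph satisfies
$$o(v)-1\le k(v)\le2\,o(v)+2. \tag{9}$$
This is the path-reversal argument for egalitarian orientations [7]. If there is a directed path from $a$ to $b$, then $o(b)\ge o(a)-1$, since otherwise reversing the path would decrease the sum.

The vertices reachable from $v$, including $v$, therefore induce a subgraph of minimum degree at least $o(v)-1$. This is the left inequality. For the right one, take a subgraph $C\ni v$ of minimum degree at least $k(v)$, and let $Q$ be the set of vertices of $C$ that can reach $v$. At least $k(v)|Q|/2$ edges of $C$ touch $Q$, and each has its tail in $Q$. Every out-degree in $Q$ is at most $o(v)+1$. This proves (9).

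For (7), remove $F$ from a minimizing orientation of $G$. If $v$ loses $r\ge1$ of its $o$ out-edges, then $o!$ loses its $r$ largest factors. By (9), $k_G(v)\le4o$, so the product of these factors is at least
$$(o!)^{r/o}\ge(o/3)^r\ge(k_G(v)/12)^r.$$

For (8), start from a minimizing orientation of $G-F$. Add the edges of $F$ one by one, each directed out of the endpoint $v$ that attains its minimum in (8). Each edge adds the logarithm of the new out-degree of $v$. By (9), that out-degree is at most $k_{G-F}(v)+1+\deg_F(v)\le3\max\{k_{G-F}(v),\deg_F(v)\}$. ∎

**Lemma 5.** *Over $T$ updates, the level changes have total cost $O(KMT)$.*

*Proof.* Put $A=(2K+7)M$ and $\Phi=A\,\Psi(G)-H$. Each of the $2K+7$ terms of $\phi(a,b)$ is within $M$ of $\min(a,b)$, so
$$\big|\phi(a,b)/A-\min(a,b)/M\big|\le1. \tag{10}$$
Consider a batch applied to a graph $G$.

*Step 1.* By (5) and (10), a deleted edge $e$ removes at most $A(\min_{v\in e}\log k_G(v)+4)$ from $H$. By (7), $\Phi$ grows by at most $8A|D|$.

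*Step 3.* By (5), the jumps, and $k_{G-D}\le k_G$, every endpoint $v$ of an inserted edge has
$$x_v/M\ge\log\max\{k_{G-D}(v),\deg_I(v)\}-3.$$
By (10), and (8) applied to the new graph with $F=I$, $\Phi$ grows by at most $6A|I|$.

*Steps 2 and 4.* The graph is fixed. By Lemma 3, $\Phi$ drops by at least the cost incurred minus $6KM|I|$.

Initially $\Phi=0$. For the analysis, append a batch that deletes all edges. This at most doubles $T$, and afterwards $\Phi=-H\ge0$. The total cost is therefore $O(AT)=O(KMT)$. ∎

## 5. Implementation

**Primitives.** On $r$ items, prefix sums, filtering and merging take $O(r)$ work and $O(\log r)$ depth [10]. Hence mergesort takes $O(r\log r)$ work, $O(r)$ space and $O(\log^2r)$ depth. Semisorting, which groups items with equal keys, takes $O(r)$ expected work and space, and $O(\log r)$ depth with high probability in $r$ [8, 9].

We make the depth and space of semisorting deterministic by truncation, as in [1]. Abort an attempt before it exceeds a large constant times either bound, so that each attempt succeeds with probability at least $1/2$. After $\lceil\log r\rceil$ failures, use mergesort. The expected work remains $O(r)$, and the depth is always $O(\log^2 r)$.

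A *dictionary* is a hash table whose cells are sorted arrays. Geometric resizing keeps the number of cells proportional to one plus the number of keys, counting those about to be inserted. A lookup is a binary search in one cell. A batch of updates is grouped by cell, and each touched cell is rebuilt by mergesort.

Levels are a deterministic function of the updates, so our keys are independent of the hashing. The size $z$ of a given key's cell thus has $\mathbb E[z^2]=O(1)$. Dictionary operations therefore take $O(1)$ expected amortized work each, and a batch of them always has depth $O(\log^2n)$. Space, and the work to list all keys, are linear.

**Storage.** Each vertex $v$ files each neighbour $u$ in a bucket with key $\min(x_u,\,x_v-K-1)$. Call the bucket with key $x_v-K-1$ the *top* bucket. Buckets are dictionaries, and $v$ keeps a dictionary of its nonempty buckets and their sizes.

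The vertex also stores its level, its degree, and the two counts $d_v(x_v-1)$ and $w_v(x_v)$ tested in (2). A neighbour's contribution to these counts depends only on $x_u-x_v$. It is zero when this difference is below $-K-5$, and constant when it is above $K+1$. Contributions, capacities and estimates are computed exactly in $O(1)$ work. A global dictionary holds the vertices that would move according to (2).

*Filing* or *unfiling* an edge updates one bucket and the counts at each end. For a set of edges, we group these operations by vertex and bucket and combine them with prefix sums. This takes $O(1)$ expected amortized work per edge and $O(\log^2n)$ depth. Followed by retesting the endpoints, it implements steps 1 and 3.

**Lemma 6.** *A round, or step 2, takes $O(\log^2n)$ depth and expected amortized work proportional to its cost.*

*Proof.* Each moving vertex lists the edges to its near neighbours. They lie in its top bucket and, for a fall, the bucket just below. Remove duplicates, unfile the listed edges, change the levels, and file those edges again.

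Consider an unlisted edge $uv$ where $v$ moves. Then $u$ starts below $v$. So $u$ does not move, since otherwise it would have listed the edge. Thus $x_u<x_v-K-1$ both before and after the change. The edge's keys at both ends are unchanged, and so is its contribution to the counts of $u$. Hence all buckets are correct, as are the counts of all stationary vertices.

Each moving vertex now recomputes its counts from its top bucket, which contains only listed edges, and from the sizes of the four buckets just below. Finally, retest the moving vertices and the endpoints of the listed edges. ∎

**Proof of the Theorem.** Lemmas 1 and 2 give the accuracy. Lemmas 5 and 6 give expected work $O(KMT)=O(T\varepsilon^{-4}\log n)$. A batch has at most $L=O(\varepsilon^{-3}\log^2n)$ rounds, and hence depth $O(L\log^2n)$. The stored data and the scratch space take $O(1)$ words per vertex and edge. ∎

## Appendix: the balanced-pressure invariant

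Nothing above depends on this appendix. Let $\sigma=\varepsilon/16$ and $s=\lceil2\ln n/\sigma^2\rceil$. In [1], vertices have *pressures* $p(v)\ge1/4$. An edge with $p(u)\le p(v)$ gives the *share* $\frac12(p(u)/p(v))^s$ to $v$ and the rest of one unit to $u$. The *load* $\ell(v)$ is the sum of the shares of $v$. Pressures are *balanced* if $|\ell/p-1|\le2\sigma$ at non-isolated vertices and $p=1/4$ at isolated ones.

**Proposition.** *The Theorem also holds with estimates read from balanced pressures, with work $O(T\varepsilon^{-5}\log n)$ and space $O(m+n+\varepsilon^{-3}\log n)$.*

*Proof.* The energy and the arguments for rounds and accuracy below are adapted from [1]. Redefine
$$K=\lceil9/\sigma\rceil,\qquad M=sK,\qquad L=M\lceil\log4n\rceil,\qquad p(v)=2^{x_v/M}/4.$$
The share of $v$ in $uv$ is $f(x_u-x_v)$, where $f(\delta)=2^{\delta/K}/2=1-f(-\delta)$ for $\delta\le0$. The function $K\log f$ is increasing and $1$-Lipschitz. Put $y_v=K\log(\ell(v)/p(v))$, which is $-\infty$ if $v$ is isolated. When all levels change by at most $1$, a finite $y_v$ changes by at most $3$.

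Run steps 1–4 with a new test. A vertex must rise if $y_v>6$, and may rise only if $y_v>4$. A vertex at a positive level must fall if $y_v<-6$, and may fall only if $y_v<-4$. No vertex falls from level $0$. The gaps allow for rounding.

*Rounds.* A rising vertex has $p<\ell<n$, so levels stay in $[0,L]$. Isolated vertices reach level $0$ within $L$ rounds. Let $v$ be non-isolated, and note that at level $0$ it has $\ell\ge1/2$ and so $y_v>0$.

If $v$ does not move in a round, then $|y_v|\le9$ afterwards. If it moves, then $y_v$ keeps its sign, and $|y_v|$ does not grow, because no neighbour moves farther in the same direction. So if $|y_v|>9$ after $L$ rounds, $v$ has made $L$ steps in one direction and must make another, which is impossible. Hence $2^{-\sigma}\le\ell/p\le2^\sigma$ after each batch, and the pressures are balanced.

*Accuracy.* Take $k$, the lowest vertex $u$, the set $S$ and the owners as in Lemma 2, and drop isolated vertices from $S$. First, $k/2\le\ell(u)\le e^\sigma p(v)$.

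Next let $q=\sigma s$. An edge with endpoint pressures $a\le b$ and $z=(b/a)^s$ contributes at most
$$a^q\Big(1+\frac{z^\sigma-1}{2z}\Big)\le(1+\sigma/2)\,a^q$$
to $\sum_Sp^q\ell$, since $z^\sigma-1\le\sigma(z-1)$. Charging each edge to its owner and applying Hölder's inequality gives
$$\sum_Sp^{q+1}\le e^{3\sigma/2}k\sum_Sp^q\le e^{3\sigma/2}k\,n^{1/(q+1)}\Big(\sum_Sp^{q+1}\Big)^{q/(q+1)}.$$
As $n^{1/(q+1)}\le e^{\sigma/2}$, we get $p(v)\le e^{2\sigma}k$. Report $(1-3\sigma)p(v)$, with $p(v)$ rounded to within a factor $e^{\sigma}$. This is at most $k$ and at least $(1-5\sigma)k/2\ge k/(2+\varepsilon)$.

*Storage.* Let $\eta=\gamma/K$ for a small constant $\gamma>0$. Compute all powers of $2^{1/M}$ from a table of the values $2^{i/M}$, $0\le i<M$, rounded to relative error $\eta$. In the definitions of near neighbours and bucket keys, replace $K+1$ by $Z=K\lceil\log(1/\eta)\rceil$. Each $v$ stores the sum of the shares from its top bucket, counting a share as $1$ when $x_u-x_v>Z$. The procedure of Lemma 6 maintains this sum.

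For the other buckets, cut the levels into fixed blocks of length $K\lceil\log(n/\eta)\rceil$. For each block containing such neighbours $u$, with lowest level $b$, vertex $v$ stores the sum of their rounded values $2^{(x_u-b)/K}$ in a dictionary. These sums have $O(\log n)$ bits and change only when edges are filed or unfiled.

Multiplying a block's sum by $2^{(b-x_v)/K}/2$ gives its contribution to $\ell(v)$. Using only the block containing $x_v$ and the preceding block omits at most $\eta$. Since $p\ge1/4$, a constant number of lookups determines $\ell/p$ to within $O(\eta(1+\ell/p))$. For small enough $\gamma$, comparing this value with the rounded thresholds $2^{\pm5/K}$ implements the test.

*Work.* Use
$$H=\sum_{uv\in E}\phi(x_u,x_v)-\frac M{\ln2}\sum_v\Big(p(v)-\frac14\Big),\qquad\phi(a,b)=\min(a,b)-\frac K{\ln2}f(-|a-b|).$$
Then $\partial H/\partial x_v=\ell(v)-p(v)$. Perform the moves of a round continuously, one at a time. Throughout its move, $v$ has $y_v>1$ if rising and $y_v<-1$ if falling. So $H$ grows at rate $\Omega((\ell+p)/K)$. Each near neighbour contributes at least $f(-Z-2)=\Omega(1/K)$ to $\ell(v)$, and $p\ge1/4$. The move therefore gains $\Omega(\text{cost}/K^2)$.

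Likewise, a jump gains $\Omega(1/K)$ per near neighbour in the edge terms and loses $O(M\deg_I(v))$ in the vertex term. Finally, $\phi(a,b)=\min(a,b)\pm O(M)$, and between batches $x_v=M\log k(v)\pm O(M)$ for non-isolated $v$. These replace (10) and (5). The proof of Lemma 5, with $\Phi=M\Psi-H$, now bounds the total cost by $O(K^2MT)=O(T\varepsilon^{-5}\log n)$. ∎
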